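\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\rmet}{\mathsf{r}_{\mathrm{met}}}
\newcommand{\rexp}{\mathsf{r}_{\mathrm{exp}}}
\newcommand{\rbow}{\mathsf{r}_{\mathrm{Bow}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\begin{document}

\title[Unique equilibrium states for non-compact flows]{A short proof of existence and uniqueness of equilibrium states for non-compact flows with specification}
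\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga, Thompson and Wang proved that a non-compact flow with expansivity, specification and finite entropy has a unique equilibrium state for every strongly positive recurrent Bowen potential that is bounded above, and that this measure is ergodic, fully supported and Gibbs. We give a short proof under the same hypotheses. Its starting point is that specification and expansivity together bound the number of separated orbit segments in a Bowen ball, independently of their length. A Poincar\'e series then produces the Gibbs measure, and one estimate for first return maps gives both the variational inequality and uniqueness.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Overview}

By a theorem of Bowen \cite{Bow74}, an expansive homeomorphism of a compact space with specification has exactly one equilibrium state for each potential with bounded distortion. Climenhaga, Thompson and Wang \cite{CTW} recently found a version for flows on non-compact spaces, flexible enough to cover geodesic flows in unpinched negative curvature. In outline, their main theorem says:
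\begin{quote}
\emph{For an expansive flow with specification and finite entropy, a potential that is bounded above, Bowen, and strongly positive recurrent has exactly one equilibrium state. This measure is ergodic, Gibbs, and fully supported.}
\end{quote}
The precise statement is Theorem \ref{thm:main} below. We prove it in full, quoting only the classical facts in \S\ref{sec:facts} and no result of \cite{CTW}.

\subsubsection*{Relationship to previous work}
The proof in \cite[\S\S3--8]{CTW} is the only earlier one we know. The present proof is shorter for three reasons. The sources of our techniques are given in \S\ref{sec:previous}.

\smallskip
\textsc{Scales can be changed.}
Franco's extension of Bowen's theorem to flows \cite{Fra} relies on a lemma comparing partition sums at two scales. It is pointed out in \cite[\S2.6]{CTW} that its proof is faulty and that expansivity should not be expected to imply it, and the argument there is built to do without it. We show that the comparison does hold once specification is used as well (Theorem \ref{thm:scales}). This is our only use of expansivity. It removes the need for approximation by compact subsystems and for generating partitions.

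\smallskip
\textsc{No uniform counting bounds are needed.}
We sum over orbit segments of all lengths with weight $e^{-sn}$. The same series $Z(s)^2$ then appears in the upper bound, the lower bound and the tightness estimate, so it cancels. We only need to know that $Z(s)$ diverges, and this follows from a differential inequality. The large deviation estimate and the combinatorics of return times in \cite[\S4]{CTW} drop out.

\smallskip
\textsc{Only first return maps occur.}
Uniqueness calls for an induced map with long return times. We take the first return map of the time-$n$ map to a set of typical points. By Kac's formula the entropy of its return time is bounded independently of $n$. This replaces the graded and hybrid partitions and the general inducing schemes of \cite[\S\S6--7]{CTW}.

\subsection{Expansivity, specification and the Bowen property}

All six conditions below are those of \cite{CTW}. A \emph{reference set} is a compact set with non-empty interior, and $\RRR$ is the family of these. Given a flow $(f_t)$ and a set $A$, put $A_t=A\cap f_{-t}A$.

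\begin{condition}[Setting]\label{c:basic}
$\FFF=(f_t)_{t\in\RR}$ is a continuous flow on a locally compact, separable, completely metrizable space $X$, and $\ph\colon X\to\RR$ is continuous. The metrics $(d_t)_{t\ge0}$ induce the topology, closed balls of $d:=d_0$ are compact, $d_t\to d$ pointwise as $t\to0$, and
\begin{equation}\label{eq:coherent}
d_{s+t}(x,y)\ge\max\big(d_s(x,y),\,d_t(f_sx,f_sy)\big)\qquad(s,t\ge0).
\end{equation}
Each compact $A$ has a scale $\rmet(A)>0$ such that \eqref{eq:coherent} is an equality whenever $x,f_sx,f_{s+t}x\in A$ and the right side is at most $\rmet(A)$.
\end{condition}

We write $B_t(x,\zeta)$ and $\overline B_t(x,\zeta)$ for open and closed $d_t$-balls, and
\[
B_t(Y,\zeta)=\bigcup_{x\in Y}B_t(x,\zeta),\quad A^r=\{x:d(x,A)\le r\},\quad \Phi(x,t)=\int_0^t\ph(f_ux)\,du.
\]

\begin{condition}[Expansivity]\label{c:exp}
Each $A\in\RRR$ has constants $\rexp(A)\in(0,\rmet(A)]$ and $\alpha>0$ with the following property. Suppose that $s_k,t_k\to\infty$, that $x,f_{-s_k}x,f_{t_k}x\in A$, and that $d_{s_k}(f_{-s_k}x,f_{-s_k}y)$ and $d_{t_k}(x,y)$ are at most $\rexp(A)$ for all $k$. Then $y\in f_{[-\alpha,\alpha]}x$.
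\end{condition}

\begin{condition}[Specification]\label{c:spec}
For $A\in\RRR$ and $\rho>0$ there is a gap $\tau>0$ such that, given $t_1,\dots,t_k\ge0$, points $x_j\in A_{t_j}$, and $\tau_1,\dots,\tau_{k-1}\ge\tau$, some $y\in X$ satisfies $f_{a_j}y\in B_{t_j}(x_j,\rho)$ for all $j$, where $a_j=\sum_{i<j}(t_i+\tau_i)$.
\end{condition}

\begin{condition}[Bowen property]\label{c:bowen}
Each $A\in\RRR$ has constants $\rbow(A),Q>0$ such that $|\Phi(x,t)-\Phi(y,t)|\le Q$ for all $t\ge0$, $x\in A_t$ and $y\in B_t(x,\rbow(A))$.
\end{condition}

A set is \emph{$(t,\zeta)$-separated} if its distinct points are at $d_t$-distance greater than $\zeta$. Call $\eps\in(0,1]$ \emph{small for} a compact set $A$ if $4\eps<\min(\rexp(A'),\rbow(A'))$ for some reference set $A'\supset A^2$. Such $\eps$ exist, and the property persists when $A$ or $\eps$ is made smaller. In this situation $\alpha$ and $Q$ denote the constants of $A'$.

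\begin{thma}[Changing scales]\label{thm:scales}
Assume \ref{c:basic}--\ref{c:bowen}. Let $\eps$ be small for $A$, and let $\zeta>0$. There is $C$ such that for all $t\ge0$ and $x\in A_t$, every $(t,\zeta)$-separated subset of $\overline B_t(x,\eps)$ has at most $C$ points.
\end{thma}

\subsection{Pressure and strong positive recurrence}

For $Y\subset X$, define
\[
\Lambda_t(Y,\zeta)=\sup\Big\{\sum_{x\in E}e^{\Phi(x,t)}: E\subset Y\text{ is $(t,\zeta)$-separated}\Big\}.
\]
The \emph{Gurevich--Sarig pressure} is $P=\sup_{A\in\RRR}P^A$, where
\[
P^A=\lim_{\zeta\to0}\limsup_{t\to\infty}\frac1t\log\Lambda_t(A_t,\zeta).
\]
The pressure of the zero potential is denoted $h_{GS}$.

\begin{condition}[Strong positive recurrence]\label{c:spr}
$P<\infty$, and for some $S\in\RRR$ the sets $S^*_{t,L}=\{x\in(S^L)_t: f_{[0,t]}x\cap S=\emptyset\}$ satisfy
\[
\sup_{\zeta>0}\,\inf_{L>0}\,\limsup_{t\to\infty}\frac1t\log\Lambda_t(S^*_{t,L},\zeta)<P^S.
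\]
\end{condition}

\begin{condition}\label{c:finite}
$h_{GS}<\infty$ and $\sup\ph<\infty$.
\end{condition}

\subsection{Gibbs measures and equilibrium states}

An \emph{equilibrium state} is a flow-invariant Borel probability measure maximizing $h_\nu(\FFF)+\int\ph\,d\nu$, where $h_\nu(\FFF)$ is the entropy of the time-one map. Most of our work concerns that map, and we write
\[
F=f_1,\qquad \bar\ph=\Phi(\cdot,1).
\]
The next result is the source of both the variational inequality and uniqueness.

\begin{thma}[Katok estimate]\label{thm:katok}
Assume \ref{c:basic}--\ref{c:bowen} and $h_{GS}<\infty$. Let $\nu$ be an ergodic $F$-invariant probability measure with $\bar\ph\in L^1(\nu)$, and let $p\le h_\nu(F)+\int\bar\ph\,d\nu$ be a real number. If $Y$ is compact, $\nu(Y)>0$, and $\eps$ is small for $Y$, then
\[
\limsup_{n\to\infty,\ n\in\NN}e^{-np}\Lambda_n(Y_n,\eps/2)>0.
\]
\end{thma}

\begin{thma}[Existence and uniqueness, {\cite[\S1.5]{CTW}}]\label{thm:main}
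Assume \ref{c:basic}--\ref{c:finite}.
\begin{enumerate}[label=\upshape(\arabic*)]
\item There is exactly one equilibrium state $\mu$. It is ergodic, and $h_\mu(\FFF)+\int\ph\,d\mu=P$.
\item\label{it:gibbs} Let $A\in\RRR$. For every $\zeta>0$ there is $G_L>0$, and for every sufficiently small $\zeta>0$ there is $G_U<\infty$, such that for all $t\ge0$ and $x\in A_t$,
\[
\mu(B_t(x,\zeta))\ge G_Le^{\Phi(x,t)-tP},\qquad \mu(B_t(x,\zeta))\le G_Ue^{\Phi(x,t)-tP}.
\]
\item $\mu$ has full support.
\end{enumerate}
\end{thma}

The paper \cite{CTW} has further results that we neither use nor reprove: a variational principle under fewer hypotheses, uniform counting bounds, statements about periodic orbits, and the verification of the conditions for geodesic flows.

\subsection{Previous results in the literature}\label{sec:previous}

\subsubsection*{Compact systems}
The plan of building a Gibbs measure and playing it against a second equilibrium state is Bowen's \cite{Bow74}, as are the cutting and gluing estimates in \S\ref{sec:sums}. Theorem \ref{thm:scales} upgrades the subexponential bound of entropy expansivity \cite{Bow72} to a uniform one. Under all six conditions it can be read off from the Gibbs bounds of \cite{CTW}; the point here is to prove it first. Theorem \ref{thm:katok} descends from Katok's entropy formula \cite{Kat} and from the uniform estimates in \cite{Bow74,CT16} and \cite[\S7]{CTW}. From Misiurewicz \cite{Mis} we take the averaging of measures on separated sets and the use of partitions with compact cells. Joining typical orbits of two equilibrium states is an idea found in Pavlov's work \cite{Pav}, and our final contradiction with the ergodic theorem is a streamlined form of \cite[\S8.2]{CTW}.

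\subsubsection*{Non-compact systems}
Gurevich--Sarig pressure and strong positive recurrence come from countable Markov shifts \cite{Sar99,Sar01}. For geodesic flows in pinched negative curvature, see \cite{PPS,GST}. Florio, Schapira and Vaugon \cite{FSV} construct measures of maximal entropy for another axiomatic class of flows. Building measures from a divergent Poincar\'e series is Patterson's method \cite{Pat}, and the principle that a gap at infinity forces divergence goes back to \cite{DOP}. Our proof of divergence borrows the differential inequality for the susceptibility in percolation \cite{AN}. Countable partitions organized by return times go back to Ma\~n\'e \cite{Man}; ours are the `sliced' partitions of \cite[\S6]{CTW}.

\subsection{Organization}
After the preliminaries in \S\ref{sec:defs}, Theorem \ref{thm:scales} is proved in \S\ref{sec:scales}. The Gibbs measure is built in \S\ref{sec:gibbs}. In \S\ref{sec:entropy} we prove Theorem \ref{thm:katok} and show that this measure has maximal free energy. Theorem \ref{thm:main} is completed in \S\ref{sec:unique}.

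\section{Definitions and basic properties}\label{sec:defs}

Positive constants $C,c$ may change from line to line. They may depend on the ambient compact sets and on scales, but not on the orbit segments considered or their lengths. We write $\nu_Y$ for the normalized restriction of $\nu$ to $Y$.

\subsection{Orbit segments}

Inequality \eqref{eq:coherent} gives
\begin{equation}\label{eq:restrict}
d_k(f_ax,f_ay)\le d_t(x,y)\qquad(0\le a\le a+k\le t).
\end{equation}
In particular $\overline B_t(x,r)\subset(A^r)_t$ for $x\in A_t$. In the other direction, let $\eps$ be small for $A$, let $\zeta\le4\eps$, and suppose that $f_{t_j}x\in A^2$ for $0=t_0\le\dots\le t_m$. The equality case of \eqref{eq:coherent} and induction give
\begin{equation}\label{eq:concat}
d_{t_{j+1}-t_j}(f_{t_j}x,f_{t_j}y)\le\zeta\ \text{ for all }j<m\quad\Longrightarrow\quad d_{t_m}(x,y)\le\zeta.
\end{equation}
To pass to integer times, put $\hat A=f_{[-1,1]}A$. If $x\in A_t$ and $n\in\{\lfloor t\rfloor,\lceil t\rceil\}$, then
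\begin{equation}\label{eq:round}
x\in\hat A_n\quad\text{and}\quad|\Phi(x,t)-\Phi(x,n)|\le\max_{\hat A}|\ph|.
\end{equation}
A relatively compact set $Y$ has a $(t,\zeta)$-separated subset that is maximal under inclusion. Such a subset is finite, and the balls $\overline B_t(\cdot,\zeta)$ around its points cover $Y$.

\subsection{Classical facts}\label{sec:facts}

Besides the ergodic theorem and the basic calculus of entropy \cite{Wal}, we use the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:bowen} If a factor map between compact metric systems has finite fibres, the two systems have equal topological entropy \cite[Theorem 17]{Bow71}.
\item\label{f:prok} A tight sequence of Borel measures on $X$ with bounded total masses has a subsequence converging against bounded continuous functions. If $m_j\to m$ in this sense, then $m(U)\le\liminf m_j(U)$ for open $U$ and $m(D)\ge\limsup m_j(D)$ for closed $D$ \cite[Chapter 8]{Bog}.
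\item\label{f:affine} Entropy is affine in the measure, and the entropy of an invariant measure is the average of the entropies of its ergodic components \cite[\S9.6]{VO}.
\item\label{f:kac} (Kac, Abramov \cite{Abr,Pet}.) Let $G$ be an automorphism of a Lebesgue probability space $(X,\lambda)$, and suppose $\lambda(\bigcup_jG^jY)=1$. Let $\ell$ be the first return time to $Y$ and $T=G^\ell$. Then $T$ preserves $\lambda_Y$, and
\[
h_\lambda(G)=\lambda(Y)\,h_{\lambda_Y}(T),\qquad\int g\,d\lambda=\lambda(Y)\int\sum_{j<\ell(x)}g(G^jx)\,d\lambda_Y(x)
\]
for every measurable $g$ that is integrable or bounded above.
\item\label{f:jensen} For a finite probability vector, $\sum p_i(a_i-\log p_i)\le\log\sum e^{a_i}$. A random variable with values in $\NN=\{1,2,\dots\}$ and mean $M$ has entropy at most $1+\log M$ (the geometric law is extremal).
\end{enumerate}

\section{Changing scales and partition sums}\label{sec:scales}

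In this section we assume \ref{c:basic}--\ref{c:bowen}.

\subsection{Separated sets in a Bowen ball}

The idea is to concatenate $M$ separated orbit segments from one Bowen ball in every possible order. At the expansivity scale the resulting orbits can differ only during the gaps, so the gaps must carry entropy $\log M$. But the gaps have a length that does not depend on the segments.

\begin{proof}[Proof of Theorem \ref{thm:scales}]
Let $\rho=\min(\eps,\zeta/3)$, and let $\tau$ be a specification gap for $A^1$ at scale $\rho$. Cover $A^2$ by closed sets $U_1,\dots,U_C$ of $d_\tau$-diameter at most $\eps$. The number $C$ does not depend on $x$ or $t$. Let $\{y_1,\dots,y_M\}\subset\overline B_t(x,\eps)\subset(A^1)_t$ be $(t,\zeta)$-separated. We show that $M\le C$.

Put $u=t+\tau$. Say that $z\in X$ \emph{realizes} $(\omega,\kappa)\in\{1,\dots,M\}^\ZZ\times\{1,\dots,C\}^\ZZ$ if
\[
d_t(f_{ju}z,y_{\omega_j})\le\rho\quad\text{and}\quad f_{ju+t}z\in U_{\kappa_j}\qquad\text{for all }j\in\ZZ.
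\]
The first requirement forces $f_{ju}z,f_{ju+t}z\in A^2$. Since $A^2$ is compact and both requirements are closed, the realized pairs form a subshift $\Sigma$. Every $\omega$ occurs in $\Sigma$: specification meets the first requirement for $|j|\le N$, a limit point meets it for all $j$, and then a suitable $\kappa$ exists. Hence $h_{\mathrm{top}}(\Sigma)\ge\log M$. By \ref{f:bowen}, it now suffices to prove that each $\kappa$ occurs with only finitely many $\omega$, for then $h_{\mathrm{top}}(\Sigma)\le\log C$.

Let $z$ and $z'$ realize $(\omega,\kappa)$ and $(\omega',\kappa)$. For every $j$,
\[
d_t(f_{ju}z,f_{ju}z')\le2\rho+2\eps\le4\eps,\qquad d_\tau(f_{ju+t}z,f_{ju+t}z')\le\eps.
\]
By \eqref{eq:concat} and expansivity, $z'=f_sz$ with $|s|\le\alpha$. So all pairs with second coordinate $\kappa$ are realized on the single arc $f_{[-\alpha,\alpha]}z$. By compactness there is $\theta>0$, depending on $t$, such that $d_t(v,f_sv)\le\rho$ for $v\in A^2$ and $|s|\le\theta$. If $f_sz$ and $f_{s'}z$ realize $(\omega',\kappa)$ and $(\omega'',\kappa)$ with $|s-s'|\le\theta$, then $d_t(y_{\omega'_j},y_{\omega''_j})\le3\rho\le\zeta$ for all $j$, so $\omega'=\omega''$. Thus at most $1+2\alpha/\theta$ sequences occur with $\kappa$.
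\end{proof}

\subsection{Partition sums}\label{sec:sums}

From now on $i,j,k,n$ are non-negative integers.

\begin{lemma}\label{lem:scale}
Let $\eps$ be small for $A$ and let $\zeta>0$. There is $C$ such that $\Lambda_n(Y,\zeta)\le C\Lambda_n(Y,\eps)$ for all $n$ and all $Y\subset A_n$.
\end{lemma}

\begin{proof}
Cover $Y$ by the balls $\overline B_n(x,\eps)$, with $x$ in a maximal $(n,\eps)$-separated subset of $Y$. By Theorem \ref{thm:scales} and the Bowen property, a $(n,\zeta)$-separated set has boundedly many points in each ball, each of weight at most $e^Qe^{\Phi(x,n)}$.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\eps$ be small for $A$. There is $C$ such that for $n=i+k+j$ and $Y\subset A_k$,
\[
\Lambda_n(A_n\cap F^{-i}Y,\eps)\le C\,\Lambda_i(A_i,\eps)\,\Lambda_k(Y,\eps)\,\Lambda_j(A_j,\eps).
\]
\end{lemma}

\begin{proof}
Take maximal $\eps/2$-separated subsets of $A_i$, $Y$, $A_j$ for the metrics $d_i$, $d_k$, $d_j$. To $x\in A_n\cap F^{-i}Y$ assign a triple of points of these sets lying within $\eps/2$ of $x$, $F^ix$, $F^{i+k}x$ respectively. By \eqref{eq:concat}, this assignment is injective on $(n,\eps)$-separated sets. The weight $e^{\Phi(x,n)}$ is at most $e^{3Q}$ times the product of the three weights. This proves the inequality with $\eps/2$ on the right, and Lemma \ref{lem:scale} restores $\eps$.
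\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $A$ be compact, $K\in\RRR$ and $\rho>0$. There are $\tau\in\NN$ and $c>0$ with the following property. Given $q\in\{1,2,3\}$ and sets $Y^{(l)}\subset A_{n_l}$ for $1\le l\le q$, put
\[
a_l=n_1+\dots+n_{l-1}+l\tau,\qquad n=a_{q+1},\qquad U(r)=\bigcap_{l=1}^qF^{-a_l}B_{n_l}(Y^{(l)},r).
\]
\begin{enumerate}[label=\upshape(\alph*)]
\item $\Lambda_n(K_n\cap U(\rho),\rho)\ge c\prod_l\Lambda_{n_l}(Y^{(l)},3\rho)$.
\item If a measure $\lambda$ satisfies $\lambda(B_n(y,\rho/2))\ge b\,e^{\Phi(y,n)}$ for all $y\in K_n$, then $\lambda(U(2\rho))\ge bc\prod_l\Lambda_{n_l}(Y^{(l)},3\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z$ and $\rho'\le\rho$ so that $B_0(z,\rho')\subset K$ and $\rho'$ is small for $A\cup K$. Let $\tau$ be an integer gap for $A\cup K$ at scale $\rho'$. Let each $x_l$ range over an $(n_l,3\rho)$-separated subset of $Y^{(l)}$, and shadow the orbit segments
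\[
(z,0),\ (x_1,n_1),\ \dots,\ (x_q,n_q),\ (z,0)
\]
with all gaps equal to $\tau$. The shadowing point $y$ lies in $K_n\cap U(\rho)$. Each gap starts in the compact set $(A\cup K)^1$, so the integral of $\ph$ over it is bounded. With the Bowen property this gives $\Phi(y,n)\ge\sum_l\Phi(x_l,n_l)-C$. By \eqref{eq:restrict}, different tuples $(x_l)$ give points at $d_n$-distance greater than $3\rho-2\rho'\ge\rho$. This proves (a).

For (b), the balls $B_n(y,\rho/2)$ around the points of an $(n,\rho)$-separated subset of $K_n\cap U(\rho)$ are disjoint and contained in $U(2\rho)$.
\end{proof}

\section{Strong positive recurrence and the Gibbs property}\label{sec:gibbs}

In this section we assume \ref{c:basic}--\ref{c:spr}.

\subsection{Normalizations}\label{sec:normal}

Condition \ref{c:spr} implies that $P$ is finite. Subtracting a constant from $\ph$, we assume that $P=0$. Fix $\eps$ small for $S^1$. By \ref{c:spr} there is $L>0$ for which $\Lambda_t(S^*_{t,L},\eps)$ decays exponentially. Since $S^*_{t,L}$ shrinks with $L$, we can take $L\le1$. Choose $\delta>0$ so that
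\[
K:=f_{[-\delta,\delta]}S\subset S^L.
\]
Then $K\in\RRR$ and $\eps$ is small for $K$. Replacing $(f_t,d_t,\ph)$ by $(f_{\delta t},d_{\delta t},\delta\ph)$ affects neither the hypotheses nor the conclusions of Theorem \ref{thm:main}, so we assume that $\delta=1$.

For $k\ge1$, let $K^*_k$ be the set of points of $K$ whose first return time to $K$ under $F$ is $k$. If $k\ge2$, then $K_k^*\subset S^*_{k,L}$. Indeed, every $u\in[0,k]$ is within $1$ of an integer $i$ with $0<i<k$, and $f_ux\in S$ would give $F^ix\in K$. So for some $\beta>0$,
\begin{equation}\label{eq:spr}
\Lambda_k(K_k^*,\eps)\le Ce^{-2\beta k}\qquad(k\ge1).
\end{equation}

\subsection{Divergence of the Poincar\'e series}

Put
\[
w_n=\Lambda_n(K_n,\eps),\qquad Z(s)=\sum_{n\ge0}w_ne^{-sn}.
\]
For any compact $A$ and $\zeta>0$, Lemma \ref{lem:glue}(a) with $q=1$ and $\rho=\zeta/3$, followed by Lemma \ref{lem:scale}, gives $C$ and $\tau$ such that
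\begin{equation}\label{eq:compare}
\Lambda_n(A_n,\zeta)\le Cw_{n+2\tau}\qquad(n\ge0).
\end{equation}
Also $\Lambda_t(A_t,\zeta)\le C\Lambda_{\lceil t\rceil}(\hat A_{\lceil t\rceil},\zeta)$ by \eqref{eq:restrict} and \eqref{eq:round}. Hence $\limsup\frac1n\log w_n\ge P$, and the reverse inequality holds by definition. As $P=0$, the series $Z(s)$ converges for $s>0$ and diverges for $s<0$.

\begin{lemma}\label{lem:diverge}
$Z(s)\to\infty$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
For $x\in K_n$, the visits of $x$ to $K$ cut $[0,n)$ into intervals $[i,i+k)$ with $F^ix\in K_k^*$. The lengths $k$ add up to $n$. So Lemma \ref{lem:cut} and \eqref{eq:spr} give
\[
nw_n\le\sum_{k\ge1,\ i+k\le n}k\,\Lambda_n(K_n\cap F^{-i}K_k^*,\eps)\le C\sum_{i+k+j=n}w_i\,ke^{-2\beta k}\,w_j.
\]
Let $Z_N(s)=\sum_{n\le N}w_ne^{-sn}\ge w_0\ge1$. Multiplying by $e^{-sn}$ and summing over $n\le N$, we get $-Z_N'(s)\le CZ_N(s)^2$ for $s\ge-\beta$, with $C$ independent of $N$ and $s$. That is, $(1/Z_N)'\le C$. For $0<s\le\beta$ it follows that
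\[
1/Z_N(s)\le1/Z_N(-s)+2Cs.
\]
Letting $N\to\infty$ gives $1/Z(s)\le2Cs$.
\end{proof}

\subsection{The Gibbs measure}

\begin{theorem}\label{thm:gibbs}
There is an $F$-invariant probability measure $\mu$ that satisfies the bounds in Theorem \ref{thm:main}\ref{it:gibbs} and has $\mu(\bigcup_{i\ge0}F^iK)=1$.
\end{theorem}

\begin{proof}
\textsc{Construction.}
For $q\in\NN$, let $E_{n,q}$ be a maximal $(n,\eps/q)$-separated subset of $K_n$, and let $C_q$ be the constant of Lemma \ref{lem:scale} for $K$, $\eps$ and $\zeta=\eps/q$. The measure
\[
\sigma_n=\sum_{q\ge1}\frac1{2^qC_q}\sum_{x\in E_{n,q}}e^{\Phi(x,n)}\delta_x
\]
is carried by $K_n$ and satisfies
\begin{align}
\sigma_n(Y)&\le\Lambda_n(K_n\cap Y,\eps)&&\text{for all Borel }Y,\label{eq:sig-up}\\
\sigma_n(B_n(y,\rho))&\ge b(\rho)\,e^{\Phi(y,n)}&&\text{for all }y\in K_n,\ \rho>0.\label{eq:sig-low}
\end{align}
Here $b(\rho)=e^{-Q}2^{-q}C_q^{-1}$ for any $q$ with $\eps/q<\rho$. For $0<s\le1$, define
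\[
m_s=\frac1{Z(s)^2}\sum_{n\ge1}e^{-sn}\sum_{i=0}^{n-1}F^i_*\sigma_n,\qquad
I_s(Y,k)=\frac1{Z(s)^2}\sum_{i,j\ge0}e^{-s(i+k+j)}\sigma_{i+k+j}(F^{-i}Y).
\]
Suppose that $A\supset K$ is compact and $\zeta\le\eps$ is small for $A$. By \eqref{eq:compare} we have $\sum_ie^{-si}\Lambda_i(A_i,\zeta)\le CZ(s)$. So \eqref{eq:sig-up} and Lemma \ref{lem:cut} give
\begin{equation}\label{eq:I}
I_s(Y,k)\le C\Lambda_k(Y,\zeta)\qquad\text{for all Borel }Y\subset A_k.
\end{equation}
Here and below, the constants do not depend on $s$.

\smallskip
\textsc{Tightness and invariance.}
For $N\ge0$, let $D_N=\bigcup_{0\le i<N}F^iK$, a compact set. If $x\in K_n$ and $0\le i<n$, then $i$ belongs to an interval $[a,a+k)\subset[0,n)$ with $F^ax\in K_k^*$. If $F^ix\notin D_N$, then $k>N$. Each such interval contains $k$ values of $i$, so by \eqref{eq:I} and \eqref{eq:spr},
\[
m_s(X\setminus D_N)\le\sum_{k>N}k\,I_s(K_k^*,k)\le C\sum_{k>N}ke^{-2\beta k}.
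\]
The case $N=0$ bounds the total masses, and large $N$ gives tightness. By \ref{f:prok}, $m_s$ converges along some sequence $s\downarrow0$ to a finite measure $m$, which is carried by $\bigcup_ND_N$. The inner sum defining $m_s$ telescopes under $F_*$, and $\sigma_n(X)\le w_n$. Hence $\|F_*m_s-m_s\|\le2/Z(s)$ in total variation, and $m$ is $F$-invariant by Lemma \ref{lem:diverge}.

\smallskip
\textsc{The lower bound.}
Let $A$ be compact, $x\in A_k$ and $\rho\le\eps/3$. Apply Lemma \ref{lem:glue}(b) to the three sets $K_i$, $\{x\}$, $K_j$, with ambient set $A\cup K$ and $\lambda=\sigma_n$, where $n=i+k+j+4\tau$. By \eqref{eq:sig-low},
\[
\sigma_n\big(F^{-(i+2\tau)}B_k(x,2\rho)\big)\ge c\,w_i\,e^{\Phi(x,k)}\,w_j.
\]
Different pairs $(i,j)$ correspond to different terms of $m_s$. Summing over them gives $m_s(B_k(x,2\rho))\ge c\,e^{-s(k+4\tau)}e^{\Phi(x,k)}$, and in the limit
\[
m(\overline B_k(x,2\rho))\ge c\,e^{\Phi(x,k)}.
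\]
In particular $m\neq0$. We put $\mu=m/m(X)$.

\smallskip
\textsc{The upper bound.}
Let $\zeta\le\eps$ be small for $A^1\cup K$. For $x\in A_k$, the open set $Y=B_k(x,\zeta/2)\subset(A^1)_k$ has $d_k$-diameter at most $\zeta$, so $\Lambda_k(Y,\zeta)\le e^Qe^{\Phi(x,k)}$. The terms of $m_s(Y)$ with $i+k\le n$ all appear in $I_s(Y,k)$. For each $n$ there are at most $k$ other terms. Thus \eqref{eq:I} gives
\[
m_s(Y)\le Ce^{\Phi(x,k)}+k/Z(s),\qquad\text{and so}\qquad m(Y)\le Ce^{\Phi(x,k)}.
\]

Lower bounds pass to larger radii and upper bounds to smaller radii, so we have both Gibbs bounds for integer times and all compact sets. Real times follow from \eqref{eq:round} and the inclusions $B_{\lceil t\rceil}(x,\zeta)\subset B_t(x,\zeta)\subset B_{\lfloor t\rfloor}(x,\zeta)$.
\end{proof}

\section{First return maps and equilibrium states}\label{sec:entropy}

Sections \ref{sec:partition} and \ref{sec:katok} use only \ref{c:basic}--\ref{c:bowen} and $h_{GS}<\infty$, and not the normalizations of \S\ref{sec:normal}.

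\subsection{A partition for the first return map}\label{sec:partition}

Let $\nu$ be an $F$-invariant probability measure, let $Y$ be compact with $\nu(Y)>0$, let $\eps$ be small for $Y$, and fix $n\in\NN$. After discarding a null set, define on $Y$
\[
r(x)=\min\{k\in n\NN:F^kx\in Y\},\qquad Tx=F^{r(x)}x,\qquad r_N=\sum_{j<N}r\circ T^j.
\]
Thus $T$ is the first return map of $F^n$. Let $\lambda$ be the normalized restriction of $\nu$ to $\bigcup_{j\in\ZZ}F^{jn}Y$. Then \ref{f:kac} applies to $(F^n,\lambda)$, and $\lambda_Y=\nu_Y$. We write $H$ and $h(T)$ for entropies with respect to $\nu_Y$. The mean of $r/n$ is $1/\lambda(Y)\le1/\nu(Y)$, so by \ref{f:jensen} the partition into level sets of $r$ has entropy
\begin{equation}\label{eq:Hr}
H(r)\le1-\log\nu(Y).
\end{equation}
This bound does not depend on $n$.

For each $k$, choose a maximal $(k,\eps/2)$-separated subset $E_k$ of $\{r=k\}\subset Y_k$. Divide $\{r=k\}$ into Borel cells indexed by $x\in E_k$, with the cell of $x$ contained in $\overline B_k(x,\eps/2)$. Together these cells form a countable partition $\xi$ of $Y$. Write $\xi^N=\bigvee_{j<N}T^{-j}\xi$. The functions $r_1,\dots,r_N$ are constant on each cell of $\xi^N$, and \eqref{eq:concat} gives
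\begin{equation}\label{eq:cell}
\xi^N(x)\subset\overline B_{r_N(x)}(x,\eps),\qquad x\in Y_{r_N(x)}.
\end{equation}

\begin{lemma}\label{lem:entropy}
$H(\xi)<\infty$ and $h(T)\le H(\xi)+\log2$.
\end{lemma}

\begin{proof}
Fix $h'>h_{GS}$. Then $\#E_k\le Ce^{h'k}$, so $H(\xi)\le H(r)+\log C+h'\int r\,d\nu_Y<\infty$.

By inner regularity, $h(T)$ is the supremum of $h(T,\eta)$ over finite partitions $\eta$ of $Y$ in which all cells but one are compact. Fix such an $\eta$, and choose $\zeta>0$ so that its compact cells are more than $2\zeta$ apart. Consider a cell of $\xi^N$ on which $r_N=k$. By \eqref{eq:cell} and Theorem \ref{thm:scales}, it is a union of at most $C$ pieces of $d_k$-diameter at most $2\zeta$, with $C$ independent of the cell and of $N$. For $j<N$, the image of a piece under $T^j$ has $d$-diameter at most $2\zeta$ by \eqref{eq:restrict}, so it meets at most two cells of $\eta$. Hence each cell of $\xi^N$ meets at most $C2^N$ cells of $\eta^N$, and
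\[
H(\eta^N)\le NH(\xi)+\log C+N\log2.
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{The Katok estimate}\label{sec:katok}

\begin{proof}[Proof of Theorem \ref{thm:katok}]
Fix $n$ and use the notation above. The measure $\frac1n\sum_{i<n}F^i_*\lambda$ is $F$-invariant and absolutely continuous with respect to $\nu$, so it equals $\nu$ by ergodicity. The systems $(F^n,F^i_*\lambda)$ are isomorphic to one another. Hence
\[
h_\lambda(F^n)=h_\nu(F^n)=nh_\nu(F),\qquad\int\Phi(\cdot,n)\,d\lambda=n\int\bar\ph\,d\nu,
\]
and \ref{f:kac} gives
\[
h(T)+\int\big(\Phi(x,r(x))-p\,r(x)\big)\,d\nu_Y=\frac n{\lambda(Y)}\Big(h_\nu(F)+\int\bar\ph\,d\nu-p\Big)\ge0.
\]
Let $M_n=\sup_{k\ge n}e^{-kp}\Lambda_k(Y_k,\eps/2)$. Let $\nu_k$ be the normalized restriction of $\nu_Y$ to a level set $\{r=k\}$ of positive measure. Then $k\ge n$, and the Bowen property and \ref{f:jensen} give
\[
H_{\nu_k}(\xi)+\int\big(\Phi(\cdot,k)-pk\big)\,d\nu_k\le Q+\log\sum_{x\in E_k}e^{\Phi(x,k)-pk}\le Q+\log M_n.
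\]
We average over $k$, using $H(\xi)=H(r)+\sum_k\nu_Y(r=k)H_{\nu_k}(\xi)$. With Lemma \ref{lem:entropy} and \eqref{eq:Hr}, this yields
\[
0\le\log2+1-\log\nu(Y)+Q+\log M_n.
\]
So $M_n\ge\frac12e^{-Q-1}\nu(Y)$ for every $n$.
\end{proof}

\subsection{The Gibbs measure has maximal free energy}

From here on we assume \ref{c:basic}--\ref{c:finite}, with the normalizations of \S\ref{sec:normal}. Call an $F$-invariant probability measure $\nu$ \emph{maximizing} if $h_\nu(F)+\int\bar\ph\,d\nu=0$.

\begin{corollary}\label{cor:var}
Every $F$-invariant probability measure $\nu$ satisfies $h_\nu(F)\le h_{GS}$ and $h_\nu(F)+\int\bar\ph\,d\nu\le0$. If $\nu$ is maximizing, so are almost all its ergodic components.
\end{corollary}

\begin{proof}
By \ref{f:affine}, it is enough to prove the two inequalities for ergodic $\nu$. Take $Y\in\RRR$ with $\nu(Y)>0$. The conclusion of Theorem \ref{thm:katok} implies $p\le P^Y$. Applied to the zero potential, this gives the first inequality. Applied to $\ph$, it gives the second when $\bar\ph\in L^1(\nu)$. Otherwise $\int\bar\ph\,d\nu=-\infty$, since $\ph$ is bounded above.
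\end{proof}

\begin{proposition}\label{prop:exists}
The measure $\mu$ of Theorem \ref{thm:gibbs} is maximizing.
\end{proposition}

\begin{proof}
Apply \S\ref{sec:partition} with $\nu=\mu$, $Y=K$ and $n=1$, at a scale $\eps'$ that is small for $K$ and strictly below a scale at which the upper Gibbs bound holds on $K$. Here $\lambda=\mu$, because $\bigcup_iF^iK$ has full measure. By \eqref{eq:cell} and the upper Gibbs bound, $\mu_K(\xi^N(x))\le Ce^{\Phi(x,r_N(x))}$. Taking logarithms and integrating with the help of \ref{f:kac}, we find
\[
H(\xi^N)\ge-\log C-\frac N{\mu(K)}\int\bar\ph\,d\mu.
\]
The left side is at most $NH(\xi)<\infty$, so $\bar\ph\in L^1(\mu)$. Dividing by $N$ and using \ref{f:kac} again,
\[
h_\mu(F)=\mu(K)\,h(T)\ge\mu(K)\,h(T,\xi)\ge-\int\bar\ph\,d\mu.
\]
The opposite inequality is Corollary \ref{cor:var}.
\end{proof}

\section{Ergodicity and uniqueness}\label{sec:unique}

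\subsection{Uniqueness for the time-one map}

If there were two ergodic maximizing measures, $\mu$ would give definite weight to orbits that follow the first for a long time and then the second. The ergodic theorem forbids this.

\begin{proposition}\label{prop:unique}
There is at most one ergodic maximizing measure.
\end{proposition}

\begin{proof}
Suppose that $\nu\ne\nu'$ are two of them. Choose a continuous, compactly supported $\psi$ whose integrals $a=\int\psi\,d\nu$ and $a'=\int\psi\,d\nu'$ differ, and put
\[
\theta=|a-a'|/5,\qquad\psi_n=\frac1n\sum_{i<n}\psi\circ F^i.
\]
By the theorems of Birkhoff and Egorov and by inner regularity, there are compact sets $Y,Y'$ with $\nu(Y)>0$ and $\nu'(Y')>0$ such that $\psi_n\to a$ uniformly on $Y$ and $\psi_n\to a'$ uniformly on $Y'$. Since $\psi$ is uniformly continuous, we can choose $\rho>0$ so that $d(x,y)\le2\rho$ implies $|\psi(x)-\psi(y)|\le\theta$, and so that $6\rho$ is small for $Y\cup Y'$.

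By Theorem \ref{thm:katok} with $p=0$, there are sequences $n,n'\to\infty$ along which $\Lambda_n(Y_n,3\rho)$ and $\Lambda_{n'}(Y'_{n'},3\rho)$ stay bounded away from $0$. Apply Lemma \ref{lem:glue}(b) to $Y_n$ and $Y'_{n'}$ with $\lambda=\mu$; its hypothesis is the lower Gibbs bound on $K$. We obtain $\tau$ and $c>0$, independent of $n$ and $n'$, such that
\[
U=F^{-\tau}B_n(Y_n,2\rho)\cap F^{-(n+2\tau)}B_{n'}(Y'_{n'},2\rho)\quad\text{has}\quad\mu(U)\ge c.
\]
For large $n,n'$, we have $|\psi_n\circ F^\tau-a|\le2\theta$ and $|\psi_{n'}\circ F^{n+2\tau}-a'|\le2\theta$ on $U$. These two functions therefore differ by at least $\theta$ on $U$. On the other hand, $\psi_n$ converges in $L^1(\mu)$ to an $F$-invariant function $\psi^*$, and $\mu$ is $F$-invariant. With norms in $L^1(\mu)$,
\[
c\,\theta\le\|\psi_n\circ F^\tau-\psi_{n'}\circ F^{n+2\tau}\|\le\|\psi_n-\psi^*\|+\|\psi_{n'}-\psi^*\|\longrightarrow0,
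\]
which is a contradiction.
\end{proof}

\subsection{Return to the flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:var} and Propositions \ref{prop:exists} and \ref{prop:unique}, $\mu$ is the only maximizing measure, and it is ergodic for $F$.

For $0<u<1$, the measure $(f_u)_*\mu$ is $F$-invariant and has the same entropy as $\mu$. The function $g=\Phi(\cdot,u)$ is $\mu$-integrable, because
\[
\bar\ph-(1-u)\sup\ph\le g\le u\sup\ph,
\]
and we have $\bar\ph\circ f_u=\bar\ph+g\circ F-g$. So $(f_u)_*\mu$ is maximizing and equals $\mu$. Thus $\mu$ is invariant and ergodic for the flow.

Every flow-invariant probability measure $\nu$ has $h_\nu(\FFF)+\int\ph\,d\nu=h_\nu(F)+\int\bar\ph\,d\nu$, by Fubini's theorem. By Corollary \ref{cor:var} this is at most $0=P$, and equality holds exactly when $\nu=\mu$. This proves (1). Statement (2) is part of Theorem \ref{thm:gibbs}, and (3) is the lower Gibbs bound with $t=0$.
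\end{proof}

\end{document}
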